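\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Least volume for given facet areas]
{The least volume of convex polytopes of given facet areas
is governed by a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge3$, convex polytopes in $\R^n$ with prescribed facet areas are known
to have arbitrarily small volumes. We find the rate of decay. Let $A$ be the
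least area of a triangle whose sides arise by dividing the facet areas into
three groups. The infimum of the product of the volume and the $(n-2)$-nd
intrinsic volume lies between $2A/27$ and $2A$, and the least volume at large
diameter $D$ has order $AD^{2-n}$. In spherical $n$-space we characterize the
possible facet areas, and we determine the infimum of the volumes up to an
absolute factor. On all spheres of sufficiently large radius we determine it
exactly: it is the volume of a suspended triangle.

\vspace{2mm}\noindent
Keywords and phrases: convex polytopes, facet areas, volume, spherical space,
fibre polygons, Gaussian measure.
\end{abstract}

\maketitle

\section{Preliminaries}

Let $S=(S_1,\dots,S_m)$ have positive entries, and put
$p=p(S)=\frac12\sum S_i$. We call $S$ \emph{polygonal} if $S_i<p$ for all $i$,
and \emph{balanced} if some of its entries add up to $p$. A \emph{triangle of
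$S$} is a triple $(a,b,c)$ with $a,b,c\le p$, formed by the sums of the $S_i$
over a partition of the indices into three non-empty classes. Its Euclidean
area $H$ and, for $p<\pi$, its spherical area $\Delta$ are given by the
formulas of Heron and L'Huilier:
\[
H^2=p(p-a)(p-b)(p-c),\qquad
\tan^2\frac\Delta4=\tan\frac p2\tan\frac{p-a}2\tan\frac{p-b}2\tan\frac{p-c}2 .
\]
For polygonal $S$, let $A(S)$ and $A_\Sp(S)$ be the minima of $H$ and of
$\Delta$ over the triangles of $S$. They vanish exactly when $S$ is balanced.
These numbers come from a theorem of B\"or\"oczky, Kert\'esz and Makai, Jr.

\begin{known}[\cite{BKM}]\label{A}
For polygonal $S$, the areas of the convex $m$-gons in $\R^2$ with side lengths
$S_1,\dots,S_m$, in any order, have infimum $A(S)$. If $\sum S_i\le\pi$, the
corresponding infimum in $\Sp^2$ is $A_\Sp(S)$.
\end{known}

They expected simplices to be extremal in higher dimensions. Abrosimov,
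Makai, Jr., Mednykh, Nikonorov and Rote found a different behaviour, which for
simplices goes back to 1938 (see their paper for the history).

\begin{known}[{\cite[Theorems 1 and 2]{AMMNR}}]\label{B}
Let $m>n\ge3$. The vector $S$ lists the facet areas of a convex polytope in
$\R^n$ exactly when it is polygonal. In that case the volumes of such polytopes
have infimum $0$.
\end{known}

For the existence statement see also \cite{OR,BBH}. In
\cite[Lemmas 2 and 4]{AMMNR} the volume is bounded from above in terms of the
steepness of the facets. No lower bound for all polytopes with given facet
areas appears there, and $A(S)$ plays no role for $n\ge3$.

In spherical space, the same paper gives two necessary conditions.

\begin{known}[{\cite[Proposition 4]{AMMNR}}]\label{C}
The facet areas of a convex polytope in an open hemisphere of $\Sp^n$ form a
polygonal vector, and their sum is less than the volume of $\Sp^{n-1}$.
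\end{known}

Sufficiency is proved there for certain degenerate polyhedral complexes
\cite[Proposition 5]{AMMNR}, and for tetrahedra in $\Sp^3$ under additional
hypotheses \cite[Theorem 4]{AMMNR}. For $n=3$ the two conditions correspond, by
polarity, to those in the theorem of Luo and Tian \cite{LT} on spherical
polyhedra with given cone angles. We know of no earlier determination of the
least volume in $\Sp^n$ for $n\ge3$.

\subsection*{Notations}
Polytopes are convex and have interior points, and spherical polytopes lie in an
open hemisphere. We write $V$ for volume, $V_k$ for the $k$-th intrinsic volume,
and $\omega_k$ for the volume of $\Sp^k$. In the plane, $|K|$ is area and
$V(K,L)$ is mixed area. The volume of the parallelotope spanned by
$u_1,\dots,u_k$ is $|u_1\wedge\dots\wedge u_k|$. In every dimension, $\gamma$ is
the standard Gaussian measure and $\varphi$ its density; also
$\bar\Phi(t)=\int_t^\infty\varphi$.

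Families of convex sets are integrated by integrating their support functions.
In the plane, this integrates the length of the side with any given normal, and
$|\int K(y)\,d\mu|=\iint V(K(y),K(y'))\,d\mu\,d\mu$. Integrals of parallel
sections of a polytope are the fibre polytopes of Billera and Sturmfels
\cite{BS}. Our general reference is \cite{Sch}.

\section{New Results}

Throughout, $m>n\ge3$.

\subsection{Euclidean Space}
Let $\mathcal P_n(S)$ be the set of polytopes in $\R^n$ with exactly $m$ facets,
of areas $S_1,\dots,S_m$. The first theorem sharpens Theorem~\ref{B} and
supplies a matching lower bound.

\begin{theorem}\label{T1}
Let $S$ be polygonal.
\begin{enumerate}
\item[\rm(i)] Every $P\in\mathcal P_n(S)$ satisfies
$V(P)\,V_{n-2}(P)\ge\frac2{27}A(S)$.
\item[\rm(ii)] Let $\eta>0$. For every sufficiently small $v>0$ there is a
$P\in\mathcal P_n(S)$ with
\[
V(P)=v\qquad\text{and}\qquad V(P)\,V_{n-2}(P)\le\frac{2(n-1)}n\,A(S)+\eta .
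\]
\end{enumerate}
\end{theorem}

Since $V_0=1$, the product $VV_{n-2}$ is the area when $n=2$. Thus the planar
part of Theorem~\ref{A} persists in all dimensions, up to absolute constants.
The constant in (ii) cannot be lowered (Remark~\ref{sharp}).

\begin{theorem}\label{T2}
For polygonal $S$, let $v_S(D)=\inf\{V(P):P\in\mathcal P_n(S),\ \diam P\le D\}$.
There are $c_n,C_n>0$, depending only on $n$, such that
\[
c_nA(S)D^{2-n}\le v_S(D)\le C_nA(S)D^{2-n}.
\]
The first inequality holds for all $D$, and the second for $D\ge D_0(n,S)$. In
particular, the volume can tend to $0$ within a bounded region if and only if
$S$ is balanced. For $n=3$,
\[
\tfrac23A(S)\le\liminf_{D\to\infty}Dv_S(D)\le\limsup_{D\to\infty}Dv_S(D)
\le\tfrac43A(S).
\]
\end{theorem}

\subsection{Spherical Space}
For $P\subset\Sp^n$ with facet areas $S_i$, we use the \emph{normalized} volume
and facet areas
\[
\alpha(P)=\frac{4\pi}{\omega_n}V(P),\qquad s_i=\frac{2\pi}{\omega_{n-1}}S_i .
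\]
If a convex polygon $K\subset\Sp^2$ spans the cone $C_K\subset\R^3$, its
\emph{suspension} is $\Sp^n\cap(C_K\times\R^{n-2})$. The normalized volume and
facet areas of the suspension are the area and the side lengths of $K$. Let
$\mathcal Q_n(s)$ be the set of polytopes in $\Sp^n$ with exactly $m$ facets, of
normalized areas $s_1,\dots,s_m$.

\begin{theorem}\label{T3}
The set $\mathcal Q_n(s)$ is non-empty if and only if $s$ is polygonal and
$\sum s_i<2\pi$. In that case
\[
\frac1{1000}A_\Sp(s)\le\inf_{P\in\mathcal Q_n(s)}\alpha(P)\le A_\Sp(s).
\]
In particular, the infimum is $0$ if and only if $s$ is balanced.
\end{theorem}

For small facet areas the upper bound is the exact value.

\begin{theorem}\label{T4}
Let $\mathcal K$ be a compact set of polygonal vectors, none of them balanced.
There is a $\delta_0=\delta_0(n,\mathcal K)>0$ such that, for
$s\in\delta\mathcal K$ with $0<\delta\le\delta_0$,
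\[
\inf_{P\in\mathcal Q_n(s)}\alpha(P)=A_\Sp(s),
\]
and the infimum is not attained.
\end{theorem}

Rescaling Theorem~\ref{T4}, or Theorem~\ref{T3} in the balanced case, gives the
following.

\begin{corollary}
Let $S$ be polygonal. On every $n$-sphere of sufficiently large radius $R$, the
volumes of the polytopes with facet areas $S_1,\dots,S_m$ have infimum
\[
\frac{\omega_nR^n}{4\pi}\,A_\Sp\Bigl(\frac{2\pi S}{\omega_{n-1}R^{n-1}}\Bigr)
=\Bigl(\frac{\pi\omega_n}{\omega_{n-1}^2}\,A(S)+o(1)\Bigr)R^{2-n}
\qquad(R\to\infty).
\]
\end{corollary}

By Theorem~\ref{A} this formula also holds for $n=2$. Its limit is $A(S)$ for
$n=2$ and $0$ for $n\ge3$, so a single expression accounts for both Euclidean
answers. The extremal object is a suspended triangle, which is a degenerate
simplex.

\begin{remark}
We conjecture that the upper bound in Theorem~\ref{T3} is always exact. We
prove this only for balanced $s$ and in the range of Theorem~\ref{T4}. We do not
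know the best constant in Theorem~\ref{T1}(i), and we do not treat hyperbolic
space.
\end{remark}

\section{Tools: Minkowski's theorem and three lemmas on polygons}

The \emph{area vector} of a facet is its outer unit normal multiplied by its
area. A linear map $T$ with $\det T>0$ acts on area vectors by
$(\det T)T^{-\top}$.

\begin{known}[{Minkowski; see \cite{Sch} and
\cite[Theorems F$'$, G$'$]{AMMNR}}]\label{D}
Non-zero vectors with distinct directions that span $\R^n$ and have sum $0$ are
the area vectors of a polytope. Up to translation, this polytope is unique and
depends continuously on the vectors.
\end{known}

The next lemma extracts a triangle from a system of normals.

\begin{lemma}\label{round}
Let $S$ be polygonal.
\begin{enumerate}
\item[\rm(i)] Let $\psi$ be continuous and concave on $[-1,1]$, with
$\psi(\pm1)=0$. If $t_i\in[-1,1]$ and $\sum S_it_i=0$, then some triangle
$(a,b,c)$ of $S$ satisfies $c\,\psi((a-b)/c)\le\sum S_i\psi(t_i)$.
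\item[\rm(ii)] If $u,u_1,\dots,u_m$ are unit vectors and $u\perp\sum S_iu_i$,
then $\sum S_i|u_i\wedge u|\ge2A(S)/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the section of the cube $[-1,1]^m$ by the hyperplane $\sum S_it_i=0$, the
concave function $\sum S_i\psi(t_i)$ is least at a vertex. There $t_i=\pm1$ for
all $i$ except possibly one index $j$. Put $c=S_j$, and let $a$ and $b$ be the
sums of the other $S_i$ with $t_i=-1$ and $t_i=1$, respectively. Then
$ct_j=a-b$, so $a,b\le p$. Neither class is empty, since otherwise $c\ge p$.
This proves (i). For (ii), take $t_i=\ip{u_i}u$ and $\psi(t)=\sqrt{1-t^2}$, and
note that $\sqrt{c^2-(a-b)^2}=2\sqrt{(p-a)(p-b)}\ge2H(a,b,c)/p$.
\end{proof}

The other two lemmas are small variations on arguments from \cite{BKM}.

\begin{lemma}\label{planar}
Let $S$ be polygonal, and let $\nu_i\in\R^2$ be unit vectors with
$\sum S_i\nu_i=0$. Let $K$ be the convex polygon, possibly a segment, with
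normals $\nu_i$ and side lengths $S_i$, where lengths with equal normals are
added. Then $|K|\ge A(S)$, strictly if $K$ has at least four sides.
\end{lemma}

\begin{proof}
If $K$ is a segment, then $S$ is balanced. Otherwise Theorem~\ref{A} applies,
because merging entries of $S$ cannot decrease $A$. If $K$ has four or more
vertices, put hinges at four of them. By Heron's formula, the area is a strictly
concave function of the square of one diagonal of the hinged quadrilateral.
So a small flex decreases the area and preserves convexity.
\end{proof}

\begin{lemma}\label{bend}
Let $S$ be polygonal and $\eta>0$. For $S'$ near $S$ there is a convex $m$-gon
$K(S')\subset\R^2$ with side lengths $S_i'$ and all angles less than $\pi$,
depending continuously on $S'$, such that $|K(S)|<A(S)+\eta$. If $p<\pi$, the
same holds in an open hemisphere of $\Sp^2$, with $A_\Sp$ in place of $A$.
\end{lemma}

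\begin{proof}
Take a minimizing triangle $(a,b,c)$. From each class form a polygonal arc whose
turning angles are equal, small and positive. Build a triangle from the three
chords and attach the arcs on its outside. If $a,b,c<p$, this is the required
polygon.

Suppose that $a=p$. Its class has at least two members, so bending its arc
gives a chord $a'<b+c$. The triangle $(a',b,c)$ is non-degenerate, and its area
and its angles at the side $a'$ are small. Now bend the other two arcs by much
smaller angles. In both cases, keep the turning angles fixed as $S'$ varies.
\end{proof}

\section{Proofs for the Euclidean case}

\subsection{Averages of planar sections}
Let $Y\subset\R^k$ be compact and convex. Let $L(y)$, $y\in Y$, be a continuous
family of non-empty compact convex sets in the plane that is \emph{concave}:
\[
L((1-t)y+ty')\supset(1-t)L(y)+tL(y')\qquad(0\le t\le1).
\]
Parallel planar sections of a polytope form such a family. For a probability
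measure $\mu$ on $Y$, put $L_\mu=\int L(y)\,d\mu$.

We use three facts on log-concave probability measures. They form a weakly
closed class, and each has a log-concave density $f$ on the affine hull of its
support \cite{Bo}. If this hull has dimension $d$ and the barycentre is $0$,
then $f\le e^df(0)$ \cite{Fr}.

\begin{lemma}\label{lowdim}
If $\mu$ is log-concave with $d$-dimensional support, then
$|L_\mu|\le(1+d)\int|L|\,d\mu$. If $\mu$ is uniform, the factor can be replaced
by $1+d/2$.
\end{lemma}

\begin{proof}
Let the barycentre be $0$ and put $I=\int|L|\,d\mu$. Jensen's inequality gives
$L(0)\supset L_\mu$, hence $L((1-t)y)\supset(1-t)L(y)+tL_\mu$. Also
$f((1-t)y)\ge f(y)^{1-t}f(0)^t\ge e^{-dt}f(y)$. Substituting $(1-t)y$ for $y$ in
$I$, we get
\[
I\ge(1-t)^de^{-dt}\bigl[(1-t)^2I+2t(1-t)|L_\mu|\bigr].
\]
Compare the terms of first order in $t$. For uniform $\mu$, omit $e^{-dt}$.
\end{proof}

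We remove the dependence on $d$ by localization. The method is that of Lov\'asz
and Simonovits \cite{LS}, in the form with several constraints due to Fradelizi
and Gu\'edon \cite{FG}.

\begin{lemma}\label{loc}
If all $L(y)$ are symmetric about $0$ and $\mu$ is log-concave, then
$|L_\mu|\le\frac92\int|L|\,d\mu$.
\end{lemma}

\begin{proof}
{\bf1.} We may assume $|L_\mu|>0$, so that the support function $h_{L_\mu}$ is a
norm. By continuity there are vectors $\xi_1,\xi_2,\xi_3$ of norm $1$ with sum
$0$. Use the coordinates $z_j=\ip{\xi_j}z$, and measure area by $dz_1dz_2$. Then
$L_\mu$ lies in the hexagon $\max|z_j|\le1$, so $|L_\mu|\le3$.

A symmetric convex set $L$ with $h_L(\xi_j)=t$ for $j=1,2,3$ has $|L|\ge2t^2$.
Indeed, for $t=1$ it contains points $(1,-x_1,x_1-1)$, $(x_2-1,1,-x_2)$ and
$(-x_3,x_3-1,1)$ with $x_j\in[0,1]$. Together with their negatives they span a
polygon of area $2+x_1x_2x_3+(1-x_1)(1-x_2)(1-x_3)$.

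{\bf2.} Let $\mathcal M$ be the weakly compact set of log-concave probability
measures $\nu$ on $Y$ for which the three numbers $h_{L_\nu}(\xi_j)$ have a
common value $t(\nu)$. The functional
\[
\Psi(\nu)=2t(\nu)^2-3\int|L|\,d\nu
\]
is continuous and convex. Among its maximizers on $\mathcal M$, choose one,
$\nu$, whose barycentre has the largest Euclidean norm.

Suppose that the support of $\nu$ has dimension at least $3$. The
Borsuk--Ulam theorem gives a hyperplane of its affine hull, through the
barycentre, that bisects the integrals of $h_L(\xi_1)-h_L(\xi_2)$ and of
$h_L(\xi_1)-h_L(\xi_3)$. The normalized restrictions of $\nu$ to the two sides
lie in $\mathcal M$, and $\nu$ is a proper convex combination of them. So both
maximize $\Psi$. Their barycentres differ, and one of these has larger norm than
that of $\nu$, a contradiction.

Hence the dimension is at most $2$. Step 1 and Lemma~\ref{lowdim} give
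$2t(\nu)^2\le|L_\nu|\le3\int|L|\,d\nu$. Thus $\Psi(\mu)\le\Psi(\nu)\le0$, that
is, $\int|L|\,d\mu\ge\frac23\ge\frac29|L_\mu|$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
{\bf1.} Let $P\in\mathcal P_n(S)$ have area vectors $S_iu_i$. Let $E$ be a
$2$-dimensional subspace, $\pi_E$ the orthogonal projection to it, $Y$ the
projection of $P$ to $E^\perp$, and $K(y)=(P-y)\cap E$. Put $L(y)=K(y)-K(y)$.
For an orthonormal basis $\xi,\xi'$ of $E$, the integral
$\int_Yh_{L(y)}(\xi)\,dy$ is the $(n-1)$-volume of the projection of $P$ along
$\xi'$, namely $\frac12\sum S_i|\ip{u_i}{\xi'}|$. So $\int_YL(y)\,dy$ is
congruent to the sum of the segments $[0,S_i\pi_Eu_i]$. Lemma~\ref{loc} and the
Rogers--Shephard inequality $|K-K|\le6|K|$ now give
\begin{equation}\label{proj}
\sum_{i<j}S_iS_j|\pi_Eu_i\wedge\pi_Eu_j|\le27\,V_{n-2}(Y)\,V(P).
\end{equation}
(For zonoids in $\R^3$, Saroglou \cite{Sa} proved this with the sharp constant
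$4$.)

Average over $E$. Projection multiplies the area of a parallelogram, on average,
by a constant $q_n$. By Kubota's formula the mean of $V_{n-2}(Y)$ is
$q_nV_{n-2}(P)$. The constant is the same because, for $2$-planes $E$ and $F$,
the projections $F\to E$ and $F^\perp\to E^\perp$ have the same absolute
determinant. Using Lemma~\ref{round}(ii) with $u=u_j$, we obtain (i):
\[
27\,V(P)V_{n-2}(P)\ge\frac12\sum_jS_j\sum_iS_i|u_i\wedge u_j|\ge2A(S).
\]

{\bf2.} For (ii) we let the normals approach a $2$-plane, as in the first proof
of \cite[Theorem 2]{AMMNR}, but we choose the limiting polygon and control the
shape. Let $K=K(S)$ be given by Lemma~\ref{bend} with $\eta/4$ in place of
$\eta$, and let $a_i\in\R^2$ be its area vectors. Since $m-1\ge n$, there are
$b_i\in\R^{n-2}$ with sum $0$ such that the $(a_i,b_i)$ span $\R^n$. For small
$t\ge0$, let $a_i(t)$ be the area vectors of $K(S')$, where
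$S_i'=(S_i^2-t^2|b_i|^2)^{1/2}$. Theorem~\ref{D} gives a continuous family of
polytopes $Q_t$ with area vectors $(a_i(t),b_i)$. For $t>0$ put
\[
P_t=t^{-1/(n-1)}\diag(t,t,1,\dots,1)\,Q_t .
\]
Its area vectors are $(a_i(t),tb_i)$, so $P_t\in\mathcal P_n(S)$. Let $Y$ be the
projection of $Q_0$ to $\R^{n-2}$. As $t\to0$,
\begin{equation}\label{family}
V(P_t)=t^{(n-2)/(n-1)}V(Q_t),\qquad t^{1/(n-1)}P_t\to Y .
\end{equation}
Thus $V(P_t)$ takes all small positive values, and
$V(P_t)V_{n-2}(P_t)\to V(Q_0)V_{n-2}(Y)$.

The relevant mixed volumes of $Q_0$ and $K\subset\R^2\times\{0\}$ are
\[
V(Q_0[n-1],K)=\frac1n\sum h_K(a_i)=\frac2n|K|,\qquad
V(Q_0[n-2],K,K)=\frac{2V_{n-2}(Y)|K|}{n(n-1)} .
\]
By Minkowski's quadratic inequality, the square of the first is at least
$V(Q_0)$ times the second. Therefore
\begin{equation}\label{mink}
V(Q_0)V_{n-2}(Y)\le\frac{2(n-1)}n|K|,
\end{equation}
and (ii) follows. \qed

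\begin{remark}\label{sharp}
Let $\theta_{ij}$ be the angle between $u_i$ and $u_j$. In a simplex, the common
face of the facets $i$ and $j$ has volume
$\frac{n-1}nS_iS_j\sin\theta_{ij}/V$. Hence
$VV_{n-2}=\frac{n-1}{2\pi n}\sum_{i<j}S_iS_j\theta_{ij}\sin\theta_{ij}$.
Take $S=(1,1,1,\delta,\dots,\delta)$ with $\delta\to0$. The angles between the
first three normals tend to $2\pi/3$, uniformly over all such simplices, and so
$VV_{n-2}/A(S)\to2(n-1)/n$. Thus the constant in (ii) is optimal. The products
of a triangle with large cubes show that the constant in (i) cannot exceed $1$.
\end{remark}

\subsection{Proof of Theorem \ref{T2}}
{\bf1.} The lower bound follows from Theorem~\ref{T1}(i), because $V_{n-2}(P)$
is at most its value for a ball of radius $D$.

Let $A(S)>0$. By \eqref{family}, $\diam P_t$ takes all large values, and
\[
V(P_t)(\diam P_t)^{n-2}\to V(Q_0)(\diam Y)^{n-2}.
\]
Applying a map from $SL(n-2)$ to the $b_i$, we can make the John ellipsoid of
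$Y$ a ball. Then $(\diam Y)^{n-2}\le C_n'V_{n-2}(Y)$, and \eqref{mink} gives the
upper bound. For $n=3$ we have $\diam Y=V_1(Y)$, which gives the constant $4/3$.

{\bf2.} Let $S$ be balanced, with classes $I_+$ and $I_-$ of sum $p$. Each has
at least two members. Choose generic $b_i\in\R^{n-1}$ subject to
$\sum_{I_\pm}S_ib_i=0$. They are distinct within each class, and they span
$\R^{n-1}$ since $m-2\ge n-1$. Rescale one class so that the two sums
$\sum_{I_\pm}S_i|b_i|^2$ agree. For small $t>0$ there is then a $t'$, with
$t'/t\to1$, such that the vectors
\[
S_i\bigl(\sqrt{1-t^2|b_i|^2},\,tb_i\bigr)\quad(i\in I_+),\qquad
S_i\bigl(-\sqrt{1-t'^2|b_i|^2},\,t'b_i\bigr)\quad(i\in I_-)
\]
have sum $0$. They belong to a polytope $\diag(t,1,\dots,1)Q_t\in\mathcal
P_n(S)$, where $Q_t$ tends to the polytope with area vectors $S_i(\pm1,b_i)$.
The diameters stay bounded and the volumes tend to $0$. So $v_S(D)=0$ for large
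$D$.

{\bf3.} Let $n=3$ and $D\to\infty$. Consider $P\in\mathcal P_3(S)$ with
$d=\diam P\le D$ and with $DV(P)$ bounded. Place a diameter of $P$ orthogonally
to a fixed plane $E$. The polygon $\bar K=\int_YK(y)\,dy$ has area vectors
$S_i\pi_Eu_i$, and Lemma~\ref{lowdim} gives $|\bar K|\le\frac32dV(P)$.

Steiner symmetrization in $E$ shows that $|\pi_EP|\le3V(P)/d$. This tends to
$0$, since the surface area bounds $d$ from below. As $\pi_EP$ contains the
projection of every facet, all $u_i$ approach $E$. Passing to convergent
subsequences and using Lemma~\ref{planar}, we get $\liminf|\bar K|\ge A(S)$.
Hence $\liminf DV(P)\ge\frac23A(S)$. \qed

\section{Proofs for the spherical case}

\subsection{Gaussian estimates}
Let $P\in\mathcal Q_n(s)$ span the cone
$C=\{x\in\R^{n+1}:\ip{u_i}x\ge0\text{ for all }i\}$, where the $u_i$ are now
\emph{inner} unit normals. Write $p=p(s)$ and $\alpha=\alpha(P)$, and put
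\[
v=\gamma(C)=\frac\alpha{4\pi},\qquad\sigma_i=\frac{s_i}{(2\pi)^{3/2}},\qquad
\bar x=\frac1v\int_Cx\,d\gamma,\qquad h_i=\ip{u_i}{\bar x}>0 .
\]
The integral of $\varphi$ over the $i$-th facet of $C$ is $\sigma_i$. Since
$\nabla\varphi=-x\varphi$, the divergence theorem gives
\begin{equation}\label{div}
\sum\sigma_iu_i=\int_Cx\,d\gamma=v\bar x,\qquad\sum\sigma_ih_i=v|\bar x|^2 .
\end{equation}

\begin{lemma}\label{jensen}
For every non-empty set $J$ of indices,
\[
v\,\Bigl|\bigwedge_{j\in J}u_j\Bigr|\le
e^{-|\bar x|^2/2}\prod_{j\in J}\frac{e\,h_j}{\sqrt{2\pi}} .
\]
\end{lemma}

\begin{proof}
We may assume that these $u_j$ are independent. Put $b=\bar x-\sum_Ju_j/h_j$. By
Jensen's inequality,
\[
v\le\int_Ce^{\ip b{x-\bar x}}d\gamma
=e^{|J|-|\bar x|^2/2}\int_Ce^{-\sum_J\ip{u_j}x/h_j}\,\varphi(x-\bar x)\,dx .
\]
Under $\varphi(x-\bar x)\,dx$, the variables $\ip{u_j}x$ have joint density at
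most $(2\pi)^{-|J|/2}|\bigwedge u_j|^{-1}$. Integrate over the orthant where
they are all non-negative.
\end{proof}

\begin{prop}\label{heron}
We have $A(s)\le20\alpha$ and $|\sum s_iu_i|\le13\alpha/p$.
\end{prop}

\begin{proof}
Let $\sigma=\sum\sigma_i$. Sum Lemma~\ref{jensen} over single indices and over
pairs, with weights $\sigma_i$ and $\sigma_i\sigma_j$. By \eqref{div},
\[
\sigma|\bar x|\le\frac{e}{\sqrt{2\pi}}|\bar x|^3e^{-|\bar x|^2/2}\le1.26,\qquad
\sum_{i,j}\sigma_i\sigma_j|u_i\wedge u_j|
\le\frac{e^2v}{2\pi}|\bar x|^4e^{-|\bar x|^2/2}\le\frac{8v}\pi .
\]
The first estimate gives
$|\sum s_iu_i|=(2\pi)^{3/2}v|\bar x|\le1.26\,\pi^2\alpha/p\le13\alpha/p$.

Let $u_j'$ be a unit vector orthogonal to $\bar x$ that is nearest to $u_j$.
Then $|u_j\wedge u_j'|=h_j/|\bar x|$. The sine of the angle between lines
satisfies the triangle inequality, so
\[
\sum_{i,j}\sigma_i\sigma_j|u_i\wedge u_j'|\le\frac{8v}\pi+\sigma|\bar x|v\le4v .
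\]
By Lemma~\ref{round}(ii), the left side is at least $4A(s)/(2\pi)^3$. Hence
$A(s)\le2\pi^2\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
{\bf1.} \emph{Existence and the upper bound.} Necessity is Theorem~\ref{C}. For
sufficiency we perturb a suspension; suspensions themselves appear in
\cite[Proposition 5]{AMMNR}. Let $u_i(s')\in\R^3$ be the inner normals of the
spherical polygon $K(s')$ of Lemma~\ref{bend}. Since $m\ge n+1$, we can choose
$w_i\in\R^{n-2}$ and a closed ball $B$ about $s$ such that the $(u_i(s'),w_i)$
span $\R^{n+1}$ for all $s'\in B$.

Let $P(s',t)\subset\Sp^n$ have the inner normals $(u_i(s'),tw_i)$. For $t>0$ it
is a polytope in an open hemisphere, and for $t=0$ it is the suspension of
$K(s')$. No two normals are parallel, so its volume and its vector $f(s',t)$ of
normalized facet areas are continuous in $(s',t)$. Moreover $f(s',0)=s'$. For
small $t$, the map $s'\mapsto s+s'-f(s',t)$ therefore sends $B$ into itself. By
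Brouwer's theorem it has a fixed point $s'_t$, and $P(s_t',t)\in\mathcal
Q_n(s)$. As $t\to0$, we have $s_t'\to s$, and the normalized volume tends to the
area of $K(s)$, which is less than $A_\Sp(s)+\eta$.

{\bf2.} \emph{The lower bound when $\eps:=\pi-p\ge1/25$.} For a triangle of $s$,
the two smallest of $p-a$, $p-b$, $p-c$ are at most $\pi/2$. In L'Huilier's
formula use $\tan(x/2)\le2x/\pi$ for these, and $\tan(x/2)\le(x/p)\tan(p/2)$ for
the third. This gives
\[
\Delta\le4\tan\frac\Delta4\le\frac8\pi\,\frac{\tan(p/2)}p\,H\le42H .
\]
So $A_\Sp(s)\le840\alpha$ by Proposition~\ref{heron}.

{\bf3.} \emph{The normals when $\eps<1/25$.} Put $M=\sum s_iu_i$; then
$|M|\le5\alpha$. Let $u_+,u_-$ be two of the $u_i$ with the largest angle,
$\pi-2\theta$. If $\theta>\pi/3$, then all $\ip{u_i}{u_j}\ge1/2$, so
$|M|\ge\sqrt2p$ and $A_\Sp(s)\le2\pi\le8\alpha$. So assume $\cos\theta\ge1/2$,
and put $r=\sin\theta>0$. Choose coordinates with
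\[
u_\pm=(\pm\cos\theta,r,0),\qquad u_i=(\xi_i,\eta_i,w_i)\in\R\times\R\times\R^{n-1}.
\]
We claim that
\begin{equation}\label{normals}
|w_i|\le\tfrac52\eps(r+\eta_i),\qquad\tau_i:=\eta_i-(1-\eps)r\ge0 .
\end{equation}
If $w_i=0$, then $u_i$ lies on the short arc between $u_+$ and $u_-$, and this is
clear. Otherwise let $\Omega$ be the area of the spherical triangle $u_+u_-u_i$.
Then $P$ lies in the suspension of the polar triangle, whose perimeter is
$2\pi-\Omega$. Surface area is monotone on convex sets, by Crofton's formula, so
$\Omega\le2\eps$. Euler's formula for the area \cite{Er} reads
\[
\tan\frac\Omega2=
\frac{|u_+\wedge u_-\wedge u_i|}{1+\ip{u_+}{u_-}+\ip{u_++u_-}{u_i}}
=\frac{|w_i|\cos\theta}{r+\eta_i},
\]
which gives the first claim. For the second, let $-r<\eta_i<r$ and, by symmetry,
$\xi_i\ge0$. From $\ip{u_i}{u_-}\ge\ip{u_+}{u_-}$ we get
\[
0<r(r-\eta_i)\le\cos\theta(\cos\theta-\xi_i)\le\cos^2\theta-\xi_i^2
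\le|w_i|^2\le25\eps^2r^2\le\eps r^2 .
\]
This proves \eqref{normals}. In particular
$5\alpha\ge\sum s_i\eta_i\ge2p(1-\eps)r\ge5r$, so
\begin{equation}\label{r}
r\le\alpha .
\end{equation}

The wedge $W=\{x:|x_1|\cos\theta\le rx_2\}$ has normals $u_\pm$ and contains $C$.
Identity \eqref{div}, applied to $W$ and to $C$, gives
\[
(0,2\pi r,0)-M=(2\pi)^{3/2}\int_{W\setminus C}x\,d\gamma\in W .
\]
The second coordinate of this vector is at most $9\eps r-\sum s_i\tau_i$. Hence
\begin{equation}\label{sums}
\sum s_i\tau_i\le9\eps r,\qquad\Bigl|\sum s_i\xi_i\Bigr|\le18\eps r^2 .
\end{equation}

{\bf4.} \emph{Choice of the triangle.} Put $t_i=\xi_i/\sqrt{1-(1-\eps)^2r^2}$.
The denominator is at least $1/2$, so \eqref{normals} gives
\[
0\le1-t_i^2\le4(2r\tau_i+\tau_i^2+|w_i|^2)\le12r\tau_i+8\tau_i^2+4\eps r^2 .
\]
The function $\chi(d)=\min(d/r,\sqrt d)$ is increasing, concave and subadditive.
So $\psi(t)=\chi(1-|t|)$ is concave, and $\psi(t_i)\le15\tau_i+4\eps r$. By
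\eqref{sums}, $\sum s_i\psi(t_i)\le161\eps r$ and $|\sum s_it_i|\le36\eps r^2$.
Shrink the $t_i$ of one sign by a common factor to achieve $\sum s_it_i=0$.
Since $\psi$ is $(1/r)$-Lipschitz, we still have $\sum s_i\psi(t_i)\le200\eps r$.

Lemma~\ref{round}(i) now gives a triangle $(a,b,c)$ of $s$, say with $a\ge b$,
such that $x=p-a\le c/2$ satisfies
\[
\min\bigl(2x/r,\sqrt{2xc}\,\bigr)\le200\eps r .
\]
We have $\tan(p/2)\le2/\eps$, $\tan(x/2)\le x$ and $p-b\le c$. Therefore
\[
\tan^2\frac\Delta4\le\frac{2x}\eps\cdot\frac{\tan(c/2)}{\tan((c+\eps)/2)}
\le\frac{2xc}{\eps(c+\eps)}
\le\min\Bigl(\frac{2x}\eps,\frac{2xc}{\eps^2}\Bigr)\le(200r)^2 .
\]
By \eqref{r}, $A_\Sp(s)\le800\alpha$. \qed

\subsection{A sharp inequality for sections of cones}
The constant in the Corollary comes from the following Gaussian counterpart of
Lemma~\ref{loc}.

\begin{prop}\label{fibre}
Let the unit vectors $\nu_i$ positively span $\R^2$, and let $w_i\in\R^k$. Put
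\[
K(y)=\{z\in\R^2:\ip{\nu_i}z+\ip{w_i}y\ge0\text{ for all }i\},\qquad
Y=\{y:K(y)\ne\emptyset\},
\]
and suppose that some $K(y)$ has positive area. Then
$\bar K=\int_YK(y)\,d\gamma$ satisfies
\[
|\bar K|\le\frac1\pi\int_Y|K(y)|\,d\gamma .
\]
If equality holds, then $|K(y)|=\max(\ip\xi y,0)^2$ for some $\xi\ne0$.
\end{prop}

\begin{proof}
{\bf1.} Delete repeated inequalities. A vanishing positive combination of the
$\nu_i$ shows that $Y$ lies in a half-space, so $\gamma(Y)\le1/2$. The function
$F(y)=|K(y)|$ is continuous, piecewise quadratic and $2$-homogeneous on $\R^k$,
and it is positive exactly on the interior of $Y$. Let $\ell_i(y)$ be the side
lengths of $K(y)$. Almost everywhere $\nabla F=\sum\ell_iw_i$. So, for almost
all $y\in Y$ and all $y'\in Y$,
\begin{equation}\label{tangent}
2V(K(y),K(y'))=\sum\ell_i(y)\,h_{K(y')}(-\nu_i)\le\ip{\nabla F(y)}{y'} .
\end{equation}

We also use a standard fact. If $t\ge0$ and $\gamma(E)\le\bar\Phi(t)$, then
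\begin{equation}\label{level}
\Bigl|\int_Ey\,d\gamma\Bigr|\le\varphi(t),
\end{equation}
with equality only if $E$ is a half-space up to a null set. Indeed,
$\int_E\ip uy\,d\gamma\le t\gamma(E)+\int(\ip uy-t)_+\,d\gamma\le\varphi(t)$ for
every unit vector $u$.

{\bf2.} Define the continuous increasing function $\rho\ge0$ on $[0,\infty)$ by
$\bar\Phi(\rho(t))=\gamma\{F>t\}$. On the interior of $Y$ put $R=\rho\circ F$;
then $\gamma\{R>t\}\le\bar\Phi(t)$ for $t\ge0$. For $r,r'>0$ let
\[
\lambda(r,r')=\frac2\pi\arctan\frac{r'}r=\frac2\pi\int_0^{r'}\frac{r\,dt}{r^2+t^2},
\qquad b(r)=\int_Y\lambda(r,R(y'))\,y'\,d\gamma(y') .
\]
By Fubini's theorem and \eqref{level},
\begin{equation}\label{b}
|b(r)|\le\frac2\pi\int_0^\infty\frac{r\varphi(t)}{r^2+t^2}\,dt
=\frac{\bar\Phi(r)}{\pi\varphi(r)} .
\end{equation}
For the last equality, substitute $t=r\tan\theta$ and use
$\bar\Phi(r)=\frac1\pi\int_0^{\pi/2}e^{-r^2/(2\cos^2\theta)}d\theta$, which is
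the Gaussian measure of a half-plane in polar coordinates.

{\bf3.} Mixed area is symmetric, and $\lambda(r,r')+\lambda(r',r)=1$. Hence, by
\eqref{tangent},
\[
|\bar K|=\iint2\lambda(R(y),R(y'))\,V(K(y),K(y'))\,d\gamma\,d\gamma
\le\int_Y\ip{\nabla F}{b(\rho(F))}\,d\gamma .
\]
The last integrand is the divergence of $X(y)=\int_0^{F(y)}b(\rho(t))\,dt$. This
field is locally Lipschitz, grows polynomially and vanishes outside $Y$.
Integrating by parts and using \eqref{level} and \eqref{b}, we get
\begin{align*}
|\bar K|\le\int\ip y{X(y)}\,d\gamma
&=\int_0^\infty\Bigl\langle\int_{\{F>t\}}y\,d\gamma,\ b(\rho(t))\Bigr\rangle dt\\
&\le\frac1\pi\int_0^\infty\bar\Phi(\rho(t))\,dt=\frac1\pi\int F\,d\gamma .
\end{align*}
In the case of equality, some set $\{F>t\}$ with $t>0$ is a half-space up to a
null set. Homogeneity and continuity then give the stated form of $F$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
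By Theorem~\ref{T3}, it suffices to show that $\alpha(P)>A_\Sp(s)$ for all
$P\in\mathcal Q_n(s)$ once $\delta$ is small. Suppose not. Then there is a
sequence of polytopes with
\[
\delta\to0,\qquad s/\delta\to S\in\mathcal K,\qquad\alpha\le A_\Sp(s).
\]
We omit the index of the sequence and pass to subsequences freely. Since $S$ is
not balanced, all nearby vectors have their triangles on the same partitions. So
$A(s)/\delta^2$ and $A_\Sp(s)/\delta^2$ tend to $A(S)>0$.

{\bf1.} \emph{Rescaling.} We have $v=O(\delta^2)$. Also $|\bar x|\le\sqrt{n+1}$,
because $C$ is a cone. By \eqref{div}, $h_i=O(\delta)$ and $\sum S_iu_i\to0$.
The limits of the $u_i$ are not all parallel, since $S$ is not balanced. Say
$|u_1\wedge u_2|$ stays away from $0$. Lemma~\ref{jensen} and \eqref{div} give
\[
|u_1\wedge u_2\wedge u_i|=O(h_1h_2h_i/v)=O(v^2/\delta^3)=O(\delta).
\]
Rotate so that $u_1,u_2\in\R^2\times\{0\}$. Then $u_i$ is a positive multiple of
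$(\nu_i,\delta w_i)$, where $|\nu_i|=1$ and $w_i\in\R^{n-1}$ is bounded. Put
\[
N_i(z,y)=\ip{\nu_i}z+\ip{w_i}y,\qquad
K(y)=\{z:N_i(z,y)\ge0\text{ for all }i\},
\]
and let $E_i(y)$ be the side of $K(y)$ on which $N_i=0$. Since
$(\delta z,y)\in C$ exactly when $z\in K(y)$,
\begin{equation}\label{scaled}
\begin{aligned}
\frac\alpha{\delta^2}&=2\int\!\!\int_{K(y)}e^{-\delta^2|z|^2/2}\,dz\,d\gamma(y),\\
\frac{s_i}\delta&=\sqrt{2\pi}\int\!\!\int_{E_i(y)}
\sqrt{1+\delta^2|w_i|^2}\;e^{-\delta^2|z|^2/2}\,d\ell\,d\gamma(y).
\end{aligned}
\end{equation}
Let $\nu_i\to\nu_i^0$ and $w_i\to w_i^0$, and define $N_i^0$ and $K^0(y)$
accordingly. The $\nu_i^0$ span the plane and $\sum S_i\nu_i^0=0$. Hence all
$K(y)$ lie in discs of radius $O(|y|)$ about $0$. Dominated convergence in
\eqref{scaled} and $S_i>0$ show:
\begin{equation}\label{alive}
\text{for no $i$ does the length of $E_i(y)$ tend to $0$ for almost all $y$.}
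\end{equation}

{\bf2.} \emph{The limit is a suspended triangle.} We have
$\alpha/\delta^2\to2\int|K^0|\,d\gamma$, and this is positive by
Proposition~\ref{heron}. For almost all $y$, either $K^0(y)$ has interior points
and $K(y)\to K^0(y)$, or $K^0(y)$ is empty and so is $K(y)$ eventually. Hence
$\bar K\to\bar K^0$. By \eqref{scaled}, $\sqrt{2\pi}\,\bar K^0$ is the polygon
with inner normals $\nu_i^0$ and side lengths $S_i$. Proposition~\ref{fibre} and
Lemma~\ref{planar} give
\[
A(S)\ge2\int|K^0(y)|\,d\gamma\ge2\pi|\bar K^0|\ge A(S).
\]
So equality holds in both. Thus the $\nu_i^0$ take exactly three values, on
classes $I_1,I_2,I_3$ whose sums $b=(b_1,b_2,b_3)$ form a non-degenerate
triangle of $S$. After a rotation of the $y$-space, $|K^0(y)|$ is a multiple of
$\max(y_1,0)^2$. Since $\int_{y_1>0}y_1\,d\gamma=1/\sqrt{2\pi}$, the triangle
$K^0(y)$ has sides $b_ly_1$ for $y_1>0$.

Put $\phi_l(y)=\min_{i\in I_l}\ip{w_i^0}y$. The size of $K^0(y)$ is proportional
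to $\sum b_l\phi_l(y)$, so this sum is linear on $\{y_1>0\}$. Each concave
function $\phi_l$ is therefore linear there. If $i\in I_l$ and $\ip{w_i^0}y$ were
a different linear function, it would exceed $\phi_l$ throughout $\{y_1>0\}$,
contrary to \eqref{alive}. So the forms $N_i^0$ of one class coincide. Let $F_l$
be the corresponding facet of the limit cone $\{(z,y):z\in K^0(y)\}$.

{\bf3.} \emph{The first variation.} Choose $i_l\in I_l$ for $l=1,2,3$. The three
normals $u_{i_l}$ define a suspended triangle, with sections $T(y)\supset K(y)$.
Its normalized facet areas $s^*\in\R^3$ and its normalized volume $\Delta(s^*)$
are given by \eqref{scaled} for $T(y)$. Let $\hat s\in\R^3$ consist of the sums
of $s$ over the three classes. Both $s^*/\delta$ and $\hat s/\delta$ tend to
$b$, so $\hat s$ is eventually a triangle of $s$. We will reach a contradiction
by showing $\alpha>\Delta(\hat s)$.

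Let $\tau$ be the largest norm of the forms $N_{i_l}-N_i$, $i\in I_l$. Then
$\tau\to0$, and $\tau>0$ because $m>3$. Let
\[
\lambda_i=\lim\frac{N_{i_l}-N_i}\tau\quad(i\in I_l),\qquad
g_l=\max_{i\in I_l}\lambda_i .
\]
For $y_1>0$, let $G_l(y)$ be the mean of $g_l(\cdot,y)$ over the two endpoints
of the $l$-th side of $K^0(y)$, and $\Gamma_l(y)$ its mean over that whole side.
By convexity, $\Gamma_l\le G_l$.

Fix $y$ with $y_1>0$. The boundary of $K(y)$ consists of three arcs, one for each
class. The $l$-th arc is a graph over the $l$-th side of $T(y)$, of height
$\tau g_l+o(\tau)$ and slope $O(\tau)$. Consequently
\begin{equation}\label{var1}
\frac{|T(y)|-|K(y)|}\tau\to\sum_lb_ly_1\Gamma_l(y).
\end{equation}
Let $L^*(y)$ and $L(y)$ be the triples of lengths of the sides of $T(y)$ and of
the arcs. The endpoints of the arcs span a triangle with sides $L(y)+O(\tau^2)$
and area $|T(y)|-\tau\sum b_ly_1G_l(y)+o(\tau)$. The gradient of Heron's function
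satisfies $\nabla H(y_1b)=y_1\nabla H(b)$, so
\begin{equation}\label{var2}
\Bigl\langle\nabla H(b),\frac{L^*(y)-L(y)}\tau\Bigr\rangle\to\sum_lb_lG_l(y).
\end{equation}
For $y_1<0$, the set $T(y)$ is eventually empty.

These limits may be integrated. For every $y$, the set $K(y)$ contains the
triangle obtained from $T(y)$ by moving the sides inwards by $O(\tau|y|)$. So
either $T(y)$ is empty or has diameter $O(\tau|y|)$, or else the three arcs have
slope $O(\tau)$ and end within $O(\tau|y|)$ of the vertices of $T(y)$. In all
cases the inner integrals in \eqref{scaled}, summed over a class in the second
line, differ from those for $T(y)$ by $O(\tau(1+|y|)^4)$. Replacing their
integrands by $1$ changes these differences by $O(\delta^2\tau(1+|y|)^4)$. In
particular $s^*-\hat s=O(\delta\tau)$.

By L'Huilier's formula, $\delta^{-2}\Delta(\delta\,\cdot)\to H$ in $C^1$ near
$b$. Write $\alpha-\Delta(\hat s)$ as
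$[\Delta(s^*)-\Delta(\hat s)]-[\Delta(s^*)-\alpha]$. Dominated convergence,
\eqref{var1} and \eqref{var2} give
\begin{equation}\label{limit}
\frac{\alpha-\Delta(\hat s)}{\delta^2\tau}\to\sum_lb_lJ_l,\qquad
J_l=\int_{y_1>0}\bigl(\sqrt{2\pi}\,G_l-2y_1\Gamma_l\bigr)\,d\gamma .
\end{equation}

{\bf4.} \emph{We have $J_l\ge0$, with equality only if $g_l$ is linear on
$F_l$.} The vertices of $K^0(y)$ depend linearly on $y$, so $G_l$ is convex and
$1$-homogeneous. Subtract from it a linear function that supports it at
$e_1=(1,0,\dots,0)$, and call the difference $U$. Then $U\ge0$ is subadditive
and $U(e_1)=0$, so $U$ is non-increasing in $y_1$. The weight $\sqrt{2\pi}-2y_1$
annihilates linear functions on $\{y_1>0\}$ with respect to $\gamma$. Therefore
\[
J_l=\int_{y_1>0}(\sqrt{2\pi}-2y_1)\,U\,d\gamma
+2\int_{y_1>0}y_1(G_l-\Gamma_l)\,d\gamma .
\]
The function $t\mapsto\int_0^t(\sqrt{2\pi}-2u)\varphi(u)\,du$ first increases
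from $0$ and then decreases to $\sqrt{\pi/2}-\sqrt{2/\pi}>0$. It is thus
positive on $(0,\infty]$. Integration by parts in $y_1$ shows that the first
term of $J_l$ is positive unless $U=0$. The second term is non-negative.

If $J_l=0$, then $G_l$ is linear and $G_l=\Gamma_l$. So $g_l$ is affine on the
$l$-th side of each $K^0(y)$, and its value at the midpoint is linear in $y$.
Subtract from $g_l$ a linear function supporting it at the midpoint for $y=e_1$.
The difference is non-negative and vanishes at this midpoint. It therefore
vanishes at all midpoints, and then on all sides. So $g_l$ is linear on $F_l$.

{\bf5.} \emph{Conclusion.} By the choice of $\tau$, some $\lambda_i$, $i\in I_l$,
is non-zero. Its $z$-gradient is orthogonal to $\nu_i^0$, since all $\nu_j$ are
unit vectors. Hence $\lambda_i$ is not a multiple of $N_i^0$, and it differs on
$F_l$ from $\lambda_{i_l}=0$. Suppose that $g_l$ were linear on $F_l$. Then one
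of these two forms, say $\lambda_j$, would be less than $g_l$ throughout the
relative interior of $F_l$. But $\lambda_j=g_l$ at every limit point of the
segments $E_j(y)$. Their lengths would thus tend to $0$, contrary to
\eqref{alive}.

So $J_l>0$ for this $l$. By \eqref{limit}, eventually
$\alpha>\Delta(\hat s)\ge A_\Sp(s)$, which is the desired contradiction. \qed

\end{document}
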